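# The Combinatorics of Theta Operators on Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rectangular Delta conjecture of Iraci, Pagaria, Paolini and Vanden Wyngaerd has no $q$-analogue of the expected form. We also determine the rectangles whose part of area zero is positive for every number of decorations.

## 1. Introduction

Labelled Dyck paths in an $m\times n$ rectangle, counted by the statistics dinv and area, have a symmetric generating function $e_{m,n}$ [18]. In a square one may also decorate rises. The rise version of the Delta conjecture [10], proved in [4] and [7], identifies the resulting generating function as $\Theta_{e_k}e_{n,n}$, where $\Theta_{e_k}$ is the Theta operator of [6].

Iraci, Pagaria, Paolini and Vanden Wyngaerd [14] proposed a common extension. They defined a set $LRD(m+k,n+k)^{*k}$ of labelled rectangular Dyck paths with $k$ decorated rises, and a nonnegative area statistic on it. They conjectured the case $q=1$ of
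$$
\Theta_{e_k}e_{m,n}=\sum_{\pi\in LRD(m+k,n+k)^{*k}}q^{qstat(\pi)}t^{area(\pi)}x^\pi, \tag{1.1}
$$
and asked for a statistic $qstat$ making (1.1) true in general.

Theorem 3 answers this question in the negative. For every $m\ge2$, every $k\ge1$ and all large $n$, the monomial expansion of $\Theta_{e_k}e_{m,n}$ has a negative coefficient at $t=0$. With one decoration this happens for all $n\ge 3m+2$, starting with paths in a $3\times9$ rectangle. The bound is sharp at $t=0$: if $m=1$ or $n\le3m+1$, the specialization is Schur positive for every $k$.

Our proof of Lemma 4 resembles the work of de Médicis, Stanton and White [8] on $q$-Charlier polynomials, where a positive count at $q=1$ also fails to have a positive $q$-analogue. They start from a signed model and switch letters to turn a hard statistic into an easy one. They then cancel one color at a time, by moving a shortest column between two tableaux. We take similar steps with words in Hall–Littlewood operators. Switching reduces the weights to inversion numbers of 0–1 words, and two involutions of their kind act on the 0's and on the 1's.

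The closest recent work concerns squares or other decorations. The Theta conjecture [11], which includes the functions $\Theta_{e_k}e_{1,n}$, is proved in [1], and its case $t=0$ was treated in [12]. Nonnegative expansions of $\Theta_{e_\lambda}e_1$ in values of Neguț operators are given in [5], and our formula (5.4) is an expansion of that type at $t=0$. Decorated falls [13], [20] are discussed in §7.

The two ingredients of (1.1) are specialized to $t=0$ in §2 and §3. The main theorem is stated in §4. The involutions occupy §5, and in §6 we extract the required coefficients from their fixed points.

We follow [17] for symmetric functions and use square brackets for plethystic substitution. Put
$$
(q)_j=(1-q)\cdots(1-q^j),\qquad [j]!_q=(q)_j/(1-q)^j,\qquad \bar q=1/q,\qquad M=(1-q)(1-t).
$$
A partition is *balanced* if its parts differ by at most 1. *Schur positive* means that all Schur coefficients lie in $\mathbb N[q]$.

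## 2. The functions $e_{m,n}$

Jing's operators $S_a$, $a\in\mathbb Z$, are defined by
$$
\sum_a z^aS_af=f[X+(q-1)/z]\sum_{i\ge0}z^ih_i .
$$
For a word $w=w_1\dots w_\ell$ write $S_w=S_{w_1}\cdots S_{w_\ell}$. Two standard identities [9], [15] are
$$
S_aS_b-qS_bS_a=qS_{a+1}S_{b-1}-S_{b-1}S_{a+1}, \tag{2.1}
$$
$$
S_w1=\prod_{i<j}(1-qR_{ij})^{-1}s_w. \tag{2.2}
$$
Here $s_w=\det(h_{w_i-i+j})$, and $R_{ij}$ raises the $i$-th index and lowers the $j$-th.

Thus $S_w1$ contains only Schur functions $s_\nu$ with at most $\ell$ rows, and the coefficient of $s_\nu$ is
$$
K(\nu,w)=\sum_{\sigma\in\mathfrak S_\ell}sgn(\sigma)\,P\big(\sigma(\nu+\rho)-\rho-w\big). \tag{2.3}
$$
In this formula $\rho=(\ell-1,\dots,0)$, and $P(\gamma)$ is the coefficient of $z^\gamma$ in $\prod_{i<j}(1-qz_i/z_j)^{-1}$. Since $P(\gamma)\ne0$ forces $\gamma_1\ge0\ge\gamma_\ell$, we have
$$
K(\nu,w)=0\quad\text{if } w_1>\nu_1\text{ or } w_\ell<\nu_\ell. \tag{2.4}
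$$
If $w$ is a partition, $K(\nu,w)$ is a Kostka–Foulkes polynomial. It lies in $\mathbb N[q]$ by the theorem of Lascoux and Schützenberger [16].

Extend $z^w\mapsto S_w$ linearly to polynomials $\varphi(z_1,\dots,z_\ell)$, and denote the image of $\varphi$ by $\langle\varphi\rangle$. Then (2.1) becomes a *switching rule*:
$$
\langle z_{i+1}\psi\rangle=q\langle z_i\psi\rangle\quad\text{if $\psi$ is symmetric in } z_i,z_{i+1}. \tag{2.5}
$$
In particular $S_aS_{a+1}=qS_{a+1}S_a$.

Now let $b_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil$ for $1\le i\le m$. Neguț's formula [19], in the form given in [3], is
$$
\omega e_{m,n}=\frac{\prod_{i+1<j}(1-qtR_{ij})}{\prod_{i<j}(1-qR_{ij})(1-tR_{ij})}\,s_b .
$$
At $t=0$ this equals $S_b1$. The letters of $b$ differ by at most 1, so switching sorts them at the cost of a power of $q$. Final zeros may be dropped because $S_01=1$. This proves our first result.

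**Theorem 1.** *Let $\lambda$ be the balanced partition of $n$ with $\min(m,n)$ parts. For some integer $c\ge0$,*
$$
\omega e_{m,n}\big|_{t=0}=q^cS_\lambda1 .
$$

## 3. The Theta operators

Let $\tilde H_\mu$ be the modified Macdonald polynomials, and let $\nabla\tilde H_\mu=T_\mu\tilde H_\mu$, where $T_\mu=q^{n(\mu')}t^{n(\mu)}$. Identify a symmetric function with the operator of multiplication by it, and put $N(f)=\nabla f\nabla^{-1}$. We use two known formulas:
$$
\Theta_{e_k}=\sum_{j=0}^k(-1)^je_{k-j}[X/M]\,N(e_j[X/M]), \tag{3.1}
$$
$$
N(e_1)f=-f[X+M/z]\sum_{i\ge0}(-z)^ie_i\,\Big|_{z^1}. \tag{3.2}
$$
The first is due to D'Adderio and Mellit [7], whose $\nabla$ carries an extra sign $(-1)^{|\mu|}$. The second is from [2]. At $t=0$ it says that $\omega N(e_1)\omega=S_1$.

Put $Y=X/(1-\bar q)$. At $t=0$, $\tilde H_\mu$ is a nonzero multiple of the Hall–Littlewood function $P_{\mu'}[Y;\bar q]$. The $\tilde H_\mu$ therefore remain a basis. If $f$ is regular at $t=0$, so are the coefficients of $f\tilde H_\mu$ in this basis.

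By the Pieri rule, only the $\tilde H_\nu$ with $\nu\supseteq\mu$ occur in $f\tilde H_\mu$. Conjugation by $\nabla$ multiplies their coefficients by the monomials $T_\nu/T_\mu$. Hence $N(f)$ is regular at $t=0$, and there it keeps only the terms in which all new cells lie in the first row.

From now on $t=0$. Suppose that $\kappa$ has $p$ parts equal to 1. By [17, III (3.2)], the coefficient of $P_{\kappa\cup1^j}$ in $e_jP_\kappa$ is $\left[{p+j\atop j}\right]_{\bar q}$. It follows that
$$
N(e_j[Y])=N(e_1[Y])^j/[j]!_{\bar q}.
$$
The map $N$ is multiplicative, so inverting the $\bar q$-exponential series gives
$$
N(h_j[Y])=N(e_1[Y])^j/[j]!_q.
$$
Finally $e_j[X/(1-q)]=(-\bar q)^jh_j[Y]$, and therefore $N(e_j[X/(1-q)])=N(e_1)^j/(q)_j$. Substituting in (3.1) yields the following formula.

**Theorem 2.** *The operators $\Theta_{e_k}$ are regular at $t=0$, where*
$$
\sum_{k\ge0}u^k\,\omega\Theta_{e_k}\omega=EF,\qquad
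E=\sum_{i\ge0}u^ih_i\Big[\frac X{1-q}\Big],\quad F=\sum_{j\ge0}\frac{(-uS_1)^j}{(q)_j}.
$$

## 4. The main theorem

**Theorem 3.** *Let $m,n,k\ge1$.*

*(i) Suppose that $m\ge2$, and that either $k=1$ and $n\ge3m+2$, or $n\ge m+m(m+k)^3$. Let $\nu$ be the balanced partition of $n+k$ with $m+k$ parts. Then the coefficient of $x^{\nu'}$ in $\Theta_{e_k}e_{m,n}|_{t=0}$ is a polynomial in $q$ having a negative coefficient. Consequently no integer-valued statistic satisfies (1.1).*

*(ii) If $m=1$ or $n\le3m+1$, then $\Theta_{e_k}e_{m,n}|_{t=0}$ is Schur positive.*

The first instance of (i) can be checked at once. At $q=t=0$, Theorems 1 and 2 give
$$
\omega\Theta_{e_1}e_{2,8}=h_1s_{44}-s_{(1,4,4)}=s_{54}+s_{441}-s_{333}.
$$
So the coefficient of $q^0t^0x_1^3x_2^3x_3^3$ in $\Theta_{e_1}e_{2,8}$ is $-1$.

For the general case take $\lambda$ and $c$ from Theorem 1, and write $\omega\Theta_{e_k}e_{m,n}|_{t=0}=q^cG_k$. The one-column Hall–Littlewood function is $S_1^j1=(q)_je_j[X/(1-q)]$, so $F1=E^{-1}1$. Hence
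$$
\sum_ku^kG_k=E\,(FS_\lambda F^{-1})\,E^{-1}1. \tag{4.1}
$$
The definition of $S_a$ gives $ES_aE^{-1}=\sum_{i\ge0}u^iS_{a+i}$. For a polynomial $\varphi$ in $\ell$ variables, this means that
$$
E\langle\varphi\rangle E^{-1}=\sum_{i\ge0}u^i\langle h_i(z_1,\dots,z_\ell)\,\varphi\rangle. \tag{4.2}
$$
All the explicit signs and denominators in (4.1) thus come from conjugation by $F$. We remove them in the next section.

## 5. The sign-reversing involutions

A *splitting of $a\ge1$ with $j$ cuts* is a word $w_0\dots w_j$ of sum $a+j$ in which $w_j\ge1$ and all other letters are at least 2. For example, the splittings of 3 are $3$, $31$, $22$ and $221$.

**Lemma 4.** *For $a\ge1$, the coefficient of $u^j$ in $FS_aF^{-1}$ is*
$$
\big\langle z_0^2\cdots z_{j-1}^2z_j\;h_{a-1-j}(z_0,\dots,z_j)\big\rangle. \tag{5.1}
$$
*This is the sum of $S_w$ over the splittings $w$ of $a$ with $j$ cuts.*

*Proof.* Euler's identity gives $F^{-1}=\sum_iq^{\binom i2}(uS_1)^i/(q)_i$. The coefficient in question is therefore
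$$
\sum_{i=0}^j\frac{(-1)^iq^{\binom{j-i}2}}{(q)_i(q)_{j-i}}\big\langle z_0\cdots z_j\cdot z_i^{a-1}\big\rangle. \tag{5.2}
$$
Throughout the proof, $h_p$ means $h_p(z_0,\dots,z_j)$, and $h_p=0$ for $p<0$. The generating function of the $h_p$ shows that
$$
z_i^{a-1}=\sum_I(-1)^{|I|}h_{a-1-|I|}\prod_{p\in I}z_p ,
$$
where $I$ ranges over the subsets of $\{0,\dots,j\}$ not containing $i$.

Regard $I$ as a 0–1 word with a 0 in position $i$. Let $inv(I)$ count the pairs consisting of a 0 and a later 1. The other factors in (5.2) are symmetric, so (2.5) lets us replace $\prod_{p\in I}z_p$ by $q^{inv(I)}z_0\cdots z_{|I|-1}$.

Suppose the word has $y$ zeros and $r$ ones to the left of position $i$, and $y'$ zeros and $r'$ ones to the right. The sum of $q^{inv}$ over such words is
$$
q^{r'(y+1)}\left[{r+y\atop r}\right]_q\left[{r'+y'\atop r'}\right]_q .
$$
For $\delta=0,1$ put
$$
A_\delta(y,y')=\frac{(-1)^yq^{\binom{y'}2+\delta y'}}{(q)_y(q)_{y'}} .
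$$
Since $i=r+y$ and $j-i=r'+y'$, the sum (5.2) becomes
$$
\sum_{r+r'+y+y'=j}(-1)^{r+r'}q^{r'(y+y')}A_0(y,y')A_1(r,r')
\big\langle z_0\cdots z_j\cdot z_0\cdots z_{r+r'-1}\,h_{a-1-r-r'}\big\rangle. \tag{5.3}
$$

The series $A_\delta(y,y')$ enumerates pairs $(\alpha,\beta)$, where $\alpha$ is a multiset of $y$ nonnegative integers and $\beta$ is a set of $y'$ integers at least $\delta$. The weight of a pair is $(-1)^y$ times $q$ to the sum of all its entries. Each term of (5.3) has one such pair for the 0's and one for the 1's.

**Involution $\Phi_0$.** Find the smallest entry in the pair belonging to the 0's. If it occurs in $\beta$, move it to $\alpha$. Otherwise move one copy of it from $\alpha$ to $\beta$. This reverses the sign. It preserves $r$, $r'$, $y+y'$ and the sum of the entries, so the rest of the weight in (5.3) is unchanged.

**Fixed points for $\Phi_0$.** No move is possible exactly when $y=y'=0$. In that case $r+r'=j$, and the operator in (5.3) is (5.1).

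**Involution $\Phi_1$.** On these fixed points, apply the same rule to the smallest *positive* entry in the pair belonging to the 1's. Again the sign is reversed and the rest of the weight is preserved.

**Fixed points for $\Phi_1$.** There is just one: $\beta$ is empty and $\alpha$ consists of $j$ zeros. Its weight $(-1)^j$ cancels the factor $(-1)^{r+r'}$ in (5.3). $\square$

A splitting of $\lambda$ is a choice of a splitting for each part, read as a single word. Let $W_j$ be the set of those with $j$ cuts in all. Conjugation by $F$ is multiplicative, so Lemma 4, (4.1) and (4.2) give
$$
G_k=\sum_{j=0}^k\ \sum_{w\in W_j}\big\langle z^w\,h_{k-j}(z_1,\dots,z_{\ell(\lambda)+j})\big\rangle1. \tag{5.4}
$$
In particular the Schur coefficients of $G_k$ lie in $\mathbb Z[q]$.

## 6. Evaluation of the fixed points

The words in (5.4) need not be decreasing, and this is the only remaining source of negative terms. The next lemma makes this precise. The device of inserting a symmetric factor in a raising operator series is used in [4].

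**Lemma 5.** *Let $\mu$ be a partition with $\ell$ parts, and let $g(z_1,\dots,z_\ell)$ be a Schur positive symmetric polynomial. Then $\langle gz^\mu\rangle1$ is Schur positive.*

*Proof.* Let $\chi$ be the linear map $z^w\mapsto\det(z_i^{w_j+\ell-j})/\det(z_i^{\ell-j})$. For weakly decreasing $\nu\in\mathbb Z^\ell$, the images $\chi_\nu=\chi(z^\nu)$ are the irreducible characters of $GL_\ell$. Since $g$ is symmetric,
$$
\chi\Big(gz^\mu\prod_{i<j}(1-qz_i/z_j)^{-1}\Big)=g\sum_\nu K(\nu,\mu)\chi_\nu
$$
as a power series in $q$. By (2.2), $\langle gz^\mu\rangle1$ is obtained by expanding this series in irreducible characters, replacing $\chi_\nu$ by $s_\nu$ when $\nu_\ell\ge0$, and discarding the other terms.

Formula (2.3) is unchanged when a constant is added to every entry of $\nu$ and $\mu$. Hence every $K(\nu,\mu)$ here lies in $\mathbb N[q]$. A product of characters is a character, so multiplication by $g$ preserves positivity. $\square$

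*Proof of Theorem 3 (ii).* If $m=1$, then $\lambda=(n)$. By (5.1) and (4.2), $G_k$ is a sum of terms covered by Lemma 5, with $\mu=(2^j,1)$ and $g=h_{n-1-j}h_{k-j}$.

If $n\le3m+1$, then $\lambda_1\le4$ and all other parts are at most 3. Write $\hat S_a=FS_aF^{-1}$. Then $\hat S_1=S_1$, and Lemma 4 gives
$$
\begin{aligned}
\hat S_2&=S_2(1+uS_1),\\
\hat S_3&=(S_3+uS_2^2)(1+uS_1),\\
\hat S_4&=(S_4+uS_3S_2+uS_2S_3+u^2S_2^3)(1+uS_1).
\end{aligned}
$$
By (2.1), $S_1S_2=qS_2S_1$ and $S_1S_3=qS_3S_1+(q-1)S_2^2$. These imply
$$
(1+vS_1)(S_3+vS_2^2)=(S_3+qvS_2^2)(1+qvS_1). \tag{6.1}
$$
Put $L_i=\prod_{p=0}^{i-1}(1+q^puS_1)$. Applying (6.1) with $v=u,qu,\dots,q^{i-1}u$ gives the first of the identities
$$
L_i\hat S_3=(S_3+q^iuS_2^2)L_{i+1},\qquad L_i\hat S_2=S_2L_{i+1},
$$
and the second follows from $S_1S_2=qS_2S_1$.

Use these identities from left to right in $\hat S_{\lambda_1}\hat S_{\lambda_2}\cdots$. The result is an $\mathbb N[q,u]$-combination of words consisting of at most one initial 4, then 2's and 3's, then 1's. The relation $S_2S_3=qS_3S_2$ turns each word into a partition. Now (4.1), (4.2) and Lemma 5 finish the proof. $\square$

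For part (i) we isolate a single coefficient.

**Lemma 6.** *Let $\ell=m+k$ and suppose that $n+k\ge2\ell$. Let $\nu$ be the balanced partition of $n+k$ with $\ell$ parts, and let $C(q)$ be the coefficient of $x^{\nu'}$ in $\omega G_k$.*

*(a) $C(1)$ is the number of elements of $W_k$ which are rearrangements of $\nu$.*

*(b) $C(q)=(-1)^kK(\nu,1^k\lambda)/(q)_k$, where $1^k\lambda$ is the word consisting of $k$ ones followed by $\lambda$.*

*(c) Let $p$ be the number of parts of $\nu$ larger than $\nu_\ell$, and let $g=\min(\nu_1-1,\lambda_1-\nu_\ell)$. Then $g\ge0$, and for some integer $d$,*
$$
q^{-d}C(q)=\left[{\ell\atop p}\right]_{\bar q}\ \prod_{i=k+1}^{\ell-1}(1-\bar q^{\,i})+O(\bar q^{\,g+1}). \tag{6.2}
$$
*In particular $C\ne0$.*

*Proof.* By (5.4), every Schur function in $G_k$ has at most $\ell$ rows. Among the partitions of $n+k$ with at most $\ell$ parts, $\nu$ is the least in dominance order. Hence $C$ is also the coefficient of $s_\nu$ in $G_k$. Only the terms $j=k$ of (5.4) can have $\ell$ rows, so
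$$
C(q)=\sum_{w\in W_k}K(\nu,w).
$$

(a). At $q=1$, $S_a$ is multiplication by $h_a$. Thus $K(\nu,w)$ becomes a Kostka number. By the minimality of $\nu$, it is 1 if $w$ is a rearrangement of $\nu$, and 0 otherwise.

(b). The sum of $S_w$ over $W_k$ is the coefficient of $u^k$ in $FS_\lambda F^{-1}$, namely
$$
\sum_{i=0}^k\frac{(-1)^iq^{\binom{k-i}2}}{(q)_i(q)_{k-i}}\,S_1^iS_\lambda S_1^{k-i}.
$$
For $i<k$ the word ends in 1, whereas $\nu_\ell\ge2$. These terms contribute nothing, by (2.4).

(c). Let $w$ be the increasing rearrangement of $1^k\lambda$. Switching the parts of $\lambda$ shows that $K(\nu,w)$ is a power of $q$ times $K(\nu,1^k\lambda)$.

For a vector in $\mathbb Z^\ell$ with sum zero, consider its first $\ell-1$ partial sums, and let $ht$ be their total. The vector $\gamma=\nu-w$ is weakly decreasing with sum zero. Its partial sums are therefore nonnegative and concave. Their minimum is attained at an end, so it equals $g$.

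Put $\delta_\sigma=\nu+\rho-\sigma(\nu+\rho)$, which also has nonnegative partial sums. In a sum of positive roots $\epsilon_i-\epsilon_j$ with a given total, the non-simple roots determine the simple ones. So (2.3) reads
$$
q^{-ht(\gamma)}K(\nu,w)=\sum_{\sigma,B}sgn(\sigma)\,\bar q^{\ ht(\delta_\sigma)+\sum_{\alpha\in B}(ht(\alpha)-1)}. \tag{6.3}
$$
Here $B$ ranges over the multisets of non-simple positive roots for which $\gamma-\delta_\sigma-\sum_{\alpha\in B}\alpha$ has nonnegative partial sums.

Each partial sum of $\delta_\sigma+\sum_{\alpha\in B}\alpha$ is at most the exponent of $\bar q$ in (6.3). The restriction on $B$ can thus be dropped modulo $\bar q^{\,g+1}$. The sum over $\sigma$ is then a Vandermonde determinant, and (6.3) becomes
$$
\frac{\prod_{i<j}(1-\bar q^{\,\nu_i-\nu_j+j-i})}{\prod_{i+1<j}(1-\bar q^{\,j-i-1})}
=\left[{\ell\atop p}\right]_{\bar q}\ \prod_{i=1}^{\ell-1}(1-\bar q^{\,i}).
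$$
Since $(-1)^k(q)_k=q^{\binom{k+1}2}(\bar q)_k$, part (b) gives (6.2). $\square$

*Proof of Theorem 3 (i).* Lemma 6 applies under either hypothesis. We must show that $C$ has a negative coefficient.

**Case 1: $n\ge m+m\ell^3$.** Comparing parts with their averages gives
$$
\nu_1-1\ge\frac{n-m}{\ell},\qquad \lambda_1-\nu_\ell\ge\frac nm-\frac{n+k}\ell=\frac{k(n-m)}{m\ell}.
$$
So $g\ge\ell^2$. The polynomial displayed in (6.2) has degree less than $\ell^2$, and hence all its coefficients are coefficients of $C$. Since $m\ge2$, the product in it is not empty. The polynomial is therefore nonzero and vanishes at $\bar q=1$, so one of its coefficients is negative.

**Case 2: $k=1$, $n\ge3m+2$ and $n\ne4m+1$.** Put $a=\nu_\ell$, so that $a\ge3$. Suppose a splitting with one cut is a rearrangement of $\nu$. The part of $\lambda$ which was cut is at least $2a-1$. Each other part is then at least $2a-2$, because $\lambda$ is balanced. It is also at most $a+1$, because it occurs in $\nu$.

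There is such a part since $m\ge2$. This forces $a=3$ and $\lambda=(5,4^{m-1})$, so $n=4m+1$, which was excluded. By Lemma 6, $C(1)=0$ and $C\ne0$. Thus $C$ has a negative coefficient.

**Case 3: $k=1$ and $n=4m+1$.** Here $\lambda=(5,4^p)$ and $\nu=(4^p,3,3)$, with $p=m-1\ge1$. Relation (2.1) gives $S_2S_4=qS_4S_2+(q-1)S_3^2$, and then
$$
\begin{aligned}
S_1S_5&=qS_5S_1+(q^2-1)S_4S_2+q(q-1)S_3^2,\\
S_2S_4^p&=q^pS_4^pS_2+q^{p-1}(q^p-1)S_4^{p-1}S_3^2,\\
S_3^2S_4^p&=q^{2p}S_4^pS_3^2 .
\end{aligned}
$$
By (2.4), words beginning with 5 or ending with 2 do not contribute to $s_\nu$. Since $K(\nu,\nu)=1$, Lemma 6 (b) yields
$$
C(q)=q^{p-1}\big((q+1)(q^p-1)+q^{p+2}\big).
$$
Its lowest term is $-q^{p-1}$. $\square$

**Corollary 7.** *The functions $\Theta_{e_k}e_{m,n}|_{t=0}$ have monomial coefficients in $\mathbb N[q]$ for all $k$ if and only if $m=1$ or $n\le3m+1$. The same criterion holds for Schur positivity.*

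As with the linearization coefficients in [8], the negative signs disappear after a shift of $q$.

**Corollary 8.** *If $q=1+r$, the Schur coefficients of $\Theta_{e_k}e_{m,n}|_{t=0}$ lie in $\mathbb N[r]$ for all $m,n,k$.*

*Proof.* By (2.1), $[S_a,S_{a+1}]=rS_{a+1}S_a$, and for $b\ge a+2$,
$$
[S_a,S_b]=rS_bS_a+rS_{a+1}S_{b-1}+[S_{a+1},S_{b-1}].
$$
By induction on $b-a>0$, both $[S_a,S_b]$ and $S_aS_b$ are $\mathbb N[r]$-combinations of products $S_{b'}S_{a'}$ with $a\le a'\le b'\le b$ and $a'+b'=a+b$.

Each such replacement increases a word lexicographically and preserves its length and sum. So the words in Lemma 4's expansion of $FS_\lambda F^{-1}$ reduce to partitions in finitely many steps. Now apply (4.2) and Lemma 5. $\square$

## 7. Other rectangular formulas

A companion to (1.1), for paths which may cross the diagonal, is also proposed in [14]. For coprime $m$ and $n$ its symmetric function is a $q$-integer times $\Theta_{e_k}e_{m,n}$. In Case 2 the polynomial $C$ vanishes at $q=1$, so no nonzero polynomial multiple of it has nonnegative coefficients. Hence the companion formula has no $q$-statistic either, for instance when $(m,n,k)=(2,11,1)$.

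The situation is different when falls are decorated. Iraci, Pagaria and Paolini [13] found a dinv statistic for those paths, and Qiu and Zhang [20] proved the corresponding square theorem. Their symmetric functions are obtained by skewing the function of a larger rectangle, so these results do not conflict with Theorem 3.

Theorem 3 does not affect the conjectures of [14] at $q=1$. We have not decided which of the cases $n\le3m+1$ admit a statistic for all values of the area. For $k\ge2$ we have made no attempt to optimize the bound on $n$.
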